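\documentclass[twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ot}{\otimes}
\newcommand{\tK}{\tilde{K}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Fsum}{\sideset{}{^F}\sum}
\newcommand{\Gsum}{\sideset{}{^G}\sum}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rk}[Def]{Remark}
\newtheorem*{Exl}{Example}
\theoremstyle{plain}
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cr}[Def]{Corollary}
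\newtheorem{Lm}[Def]{Lemma}

\begin{document}

\title[Operations from Morava K-theories]{Operations from Morava K-theories:\\
arbitrary coefficients and $K(n)$-orientability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all operations from the algebraic Morava K-theory $K(n)^*$ to any
$p^n$-typical oriented theory, with no condition on its coefficient ring, and to any
oriented theory of characteristic $p$ and height at least $n$. This includes Chow groups
with arbitrary $p$-local coefficients. For $n\ge 2$ we deduce that Chern classes
$c_1,c_2,\ldots$ exist and freely generate the operations to an oriented theory if and
only if the theory is $p^n$-typical and has torsion-free coefficients. We also compute the
operations to $K(m)^*$ and $K(m)^*/p$ for every $m$, to $BP^*$, and to all theories
over complete discrete valuation rings.
\end{abstract}

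\maketitle

\section*{Introduction}

Every oriented cohomology theory receives Chern classes from $K_0$, and every operation
from reduced $K_0$ to such a theory is a unique power series in them. Localized at a
prime $p$, the theory $K_0$ is the first of the algebraic Morava K-theories $K(n)^*$,
which all have coefficient ring $\Zp$. Sechin \cite{Se1} discovered that the higher ones
have Chern classes too. He constructed operations $c_i:K(n)^*\to CH^i\ot\Zp$ which satisfy
a Cartan formula and freely generate all operations to $CH^*\ot\Zp$. He proposed to regard
theories with this property as $K(n)$-orientable.

The strongest later result that we know is in his paper \cite{Se2}. There Chern classes
are constructed for every target $B^*$ with a $p^n$-typical formal group law, and they are
shown to generate freely when the coefficient ring $B$ is a free $\Zp$-module. That paper
also gives evidence that the $p^n$-typical theories are exactly the $K(n)$-orientable ones
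among oriented theories. Coefficients with torsion behave differently. For $n>1$ there are
additive operations to $CH^*/p$ which do not come from Chern classes
\cite[Section 4.5]{Se1}, and it was expected there that Steenrod operations account for
all of them.

Our main result, Theorem \ref{main}, removes the hypothesis on $B$ altogether. We enlarge
the sequence of Chern classes to an explicit family $c_J$, where $c_J$ is defined modulo
$p^{e(J)}$ and $1\le e(J)\le\infty$. For every $p^n$-typical theory we prove that
$$[\tK(n)^*,B^*]=\Bigl\{P\in B[[c_J]]\ :\
p^{e(J)}\frac{\partial P}{\partial c_J}=0\text{ for all }J\Bigr\},\qquad p^\infty=0 .$$
The same holds for all theories of characteristic $p$ and height at least $n$, typical or
not. In particular, the operations to $CH^*/p$ form a power series ring on the $c_J$. The
expectation about Steenrod operations turns out to be false for all $p$ and all $n\ge2$
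(Proposition \ref{steenrod}).

This computation settles the question of orientability for all $p$-local oriented
theories. For $n\ge 2$ such a theory is $K(n)$-orientable if and only if its coefficients
are torsion-free and its formal group law is isomorphic to a $p^n$-typical one
(Theorem \ref{orient}). For the usual non-typical theories almost no operations exist. If
$n\ge 2$, every operation from $\tK(n)^*$ to $\Omega^*\ot\Zp$, to $BP^*$, or to $K(m)^*$
with $n\nmid m$ is a series in a single class, the first Chern class of the determinant.
This is part of Theorem \ref{other}, which completes the computation for all theories over
integral domains of characteristic $p$ and over complete discrete valuation rings. We do
not compute the operations for every non-typical law over every ring. For example, the
target $K(3)^*/p^2$ with $n=2$ is covered only by Theorem \ref{orient}.

As in \cite{Se1,Se2}, everything rests on Vishik's classification of operations
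\cite{Vi1,Vi2}. From \cite{Se1} we take the idea of studying an operation through its
deviation from additivity, and from \cite{Se2} the reduction to Chow groups by leading
terms. Our construction of the classes is different. We write down additive maps, prove
Dwork-type congruences between them, and take the corresponding Witt coordinates. The
indices $J$ occur in Wilson's computation of the Hopf ring of topological mod $p$ Morava
K-theory \cite{Wi}, and Goerss's work on Dieudonn\'e rings \cite{Go} suggested the role of
Witt vectors. Neither is used in the proofs. To handle torsion we first take divisible
coefficients, for which the obstruction to expressing an operation in the $c_J$ vanishes.

{\bf Outline.} Section \ref{prelim} collects facts on formal group laws and states Vishik's
theorem. In Section \ref{sec_main} we state and prove the main theorem. The classes are
constructed in Sections \ref{sec_ring} and \ref{sec_constr}, and they are shown to generate
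in Sections \ref{sec_add} and \ref{sec_gen}. Section \ref{sec_orient} classifies
$K(n)$-orientable theories, and Section \ref{sec_other} treats non-typical targets.

\section{Preliminaries}\label{prelim}

The base field has characteristic zero. We fix a prime $p$ and $n\ge1$, and put $q=p^n$.
All rings are commutative $\Zp$-algebras. Oriented theories are understood as in
\cite[Def.~2.1]{Vi1} and need not be graded. The coefficient ring of a theory $B^*$ is
denoted by $B$ and its formal group law by $G$. Every law over $B$ belongs to a free theory
$\Omega^*\ot_{\mathbb L}B$ \cite{LM}. We write $[A^*,B^*]$ for the set of operations, that
is, of morphisms of presheaves of sets.

\subsection{Formal group laws}

Let $K(n)^*$ be any $n$-th Morava K-theory in the sense of \cite{Se1}. It is the free theory
of a law $F$ over $\Zp$ which has height $n$ modulo $p$ and logarithm
$$\log_F(x)=\sum_{k\ge0}\frac{a_k}{p^k}x^{q^k},\qquad a_0=1,\quad a_k\in\Zp^\times;$$
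see \cite[Sections 4.1, 4.3]{Se1}. The theory is $\ZZ/(q-1)$-graded, with first Chern
classes in degree 1. It splits as $\Zp\oplus\tK(n)^*$, where $\tK(n)^*$ consists of the
generically trivial elements.

The next lemma is standard in Honda's theory \cite{Ho}.

\begin{Lm}\label{honda}
\begin{enumerate}
\item For a law $G$ over a torsion-free ring $S$, the series $\log_G(py)$ and $\exp_G(py)$
lie in $pyS[[y]]$.
\item There are $\eta_r\in\Zp$ such that $a_k=\sum_{r=1}^k\eta_rp^{r-1}a_{k-r}$ for all
$k\ge1$.
\end{enumerate}
\end{Lm}
\begin{proof}
(1) The derivative of $\log_G$ is integral and $p^{i-1}/i\in\Zp$. So
$\log_G(py)/p=y+\ldots$ is integral, and so is its inverse $\exp_G(py)/p$.

(2) Choose integers $m_j$ one after another so that
$[p]_F(x)\equiv\sum^F_{j\ge2}[m_j]_F(x^j)$ modulo $p$. By (1),
$p\log_F(x)-\sum m_j\log_F(x^j)\in p\Zp[[x]]$. Keep only the terms whose exponents are
powers of $q$. With $L(T)=\sum a_kp^{-k}T^k$ we get
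$(p-\sum_{r\ge1}m_{q^r}T^r)L(T)\in p(1+T\Zp[[T]])$. Hence
$p/L(T)=p-\sum_{r\ge1}\eta_rT^r$ with $\eta_r\in\Zp$, which is the claim.
\end{proof}

We put $E(y)=\exp_F(py)\in py\Zp[[y]]$.

The universal $p$-typical law is defined over $\Zp[v_1,v_2,\ldots]$. In Hazewinkel's
generators its logarithm $\sum l_jt^{p^j}$ is given by
\begin{equation}\label{haz}
l_0=1,\qquad pl_j=\sum_{k=1}^{j}v_k^{p^{j-k}}l_{j-k}.
\end{equation}
By Cartier's theorem every law is strictly isomorphic to a $p$-typical one. Over a
torsion-free ring, the latter is obtained by keeping the terms of the logarithm with
$p$-power exponents. See \cite[Appendix A2]{Ra} for these facts. Setting the missing
generators to zero, we obtain laws over
$$R_T=\Zp[v_n,v_{2n},v_{3n},\ldots],\qquad R_H=\Zp[v_n,v_{n+1},v_{n+2},\ldots].$$

\begin{Def}
A law, or a theory with this law, is {\bf $q$-typical} if it is strictly isomorphic to a law
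induced from $R_T$. A law $G$ over an $\Fp$-algebra has {\bf height at least $n$} if
$t^q$ divides $[p]_G(t)$. Equivalently, it is strictly isomorphic to a law induced from
$R_H/p$.
\end{Def}

The first notion is that of \cite{Se2}, except that we allow a change of coordinate. Such a
change does not affect the ring of operations.

\begin{Lm}\label{typ}
Let $B$ be torsion-free. Suppose that a series $f=t+\ldots\in B[[t]]$, when written in terms
of $u=\log_G(t)$, involves only exponents congruent to $1$ modulo $q-1$. Then $G$ is
$q$-typical.
\end{Lm}
\begin{proof}
In the coordinate $f$ the logarithm involves only such exponents. Since
$p^j\equiv1 \bmod (q-1)$ only if $n\mid j$, the associated $p$-typical law has $l_j=0$ for
$n\nmid j$. By \eqref{haz} it has $v_j=0$ for $n\nmid j$.
\end{proof}

\subsection{Classification of operations}

Let $\tK_N\subset\Zp[[z_1,\ldots,z_N]]$ be the ideal of series without constant term. It is
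the value of $\tK(n)^*$ on $(\mathbb P^\infty)^N$. Let $G$ be a law over $B$ and $M$ a
$B$-module. A rectangular matrix $(m_{ij})$ over $\Zp$ defines the {\it substitution}
$$z_i\mapsto\Fsum_j[m_{ij}]_F(z_j),\qquad t_i\mapsto\Gsum_j[m_{ij}]_G(t_j).$$
Let $\Op(G,M)$ be the module of families of maps $\phi:\tK_N\to M[[t_1,\ldots,t_N]]$,
$N\ge0$, which commute with all substitutions. We also call these families operations.

\begin{Th}[Vishik, {\cite[Th.~5.1, Th.~5.2, Prop.~5.3]{Vi2}}]\label{vishik}
For every oriented theory $B^*$, restriction to products of projective spaces is a bijection
$[\tK(n)^*,B^*]\to\Op(G,B)$. Operations in several arguments are also determined by this
restriction. Every $\phi\in\Op(G,B)$ is continuous: if $x\equiv y$ modulo
$(z_1,\ldots,z_N)^d$, then $\phi(x)\equiv\phi(y)$ modulo $(t_1,\ldots,t_N)^d$.
\end{Th}

Vishik's statement concerns $K(n)^*$, and it passes to the retract $\tK(n)^*$. He uses
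permutations, diagonals, Segre maps, projections and point embeddings, which generate the
substitutions with matrices over $\NN$. This gives the same families. Indeed, every matrix
over $\Zp$ is a product of matrices over $\NN$ and of inverses of those among them which are
invertible over $\Zp$. Continuity also holds in $\Op(G,M)$, as one sees from the
square-zero extension $B\oplus M$.

An operation has {\it order at least $d$} if its values have no terms of degree less than
$d$ in the $t_i$. For a free theory this means that it takes values in the $d$-th step of
the topological filtration \cite[Section 2]{Se2}. Let $G_a$ be the additive law, and let
$\Op^d(M)\subset\Op(G_a,M)$ consist of the operations whose values are homogeneous of
degree $d$. These are the operations to $CH^d\ot M$. If $\phi\in\Op(G,M)$ has order at least
$d$, then its part of degree $d$ lies in $\Op^d(M)$.

\subsection{Additive operations}

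Let $Q_G$ be the quotient of $B[g_1,g_2,\ldots]$ by the coefficients of
$g(t+_Gt')-F(g(t),g(t'))$, where $g(t)=\sum g_it^i$. Thus $g$ is the universal homomorphism
$G\to F$. The following restates a part of \cite[Th.~6.2]{Vi1}.

\begin{Lm}\label{additive}
Every additive $\phi\in\Op(G,M)$ has the form
$\phi(x)=\lambda\bigl(x(g(t_1),\ldots,g(t_N))\bigr)$ for a $B$-linear map $\lambda:Q_G\to M$.
\end{Lm}
\begin{proof}
The series $\phi(z_1\cdots z_N)$ is symmetric and divisible by $t_1\cdots t_N$. So we can
define $\lambda$ on $B[g_1,g_2,\ldots]$ by $\lambda(1)=0$ and
$\lambda(g(t_1)\cdots g(t_N))=\phi(z_1\cdots z_N)$. Identification of variables, additivity
and continuity give the formula for all $x$. The substitution $z_1\mapsto z_0+_Fz_1$,
applied to $z_1\cdots z_N$ for all $N$, shows that $\lambda$ kills the ideal defining $Q_G$.
\end{proof}

Over a $\QQ$-algebra the homomorphisms $G\to F$ are the series $\exp_F(b\log_Gt)$. Hence for
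torsion-free $B$ every additive operation has the form
\begin{equation}\label{ch}
\phi=\sum_{i\ge1}\alpha_i\,ch_i,\qquad\alpha_i\in B\ot\QQ .
\end{equation}
Here $ch_i(x)$ is the part of $x(\exp_Fu_1,\ldots,\exp_Fu_N)$ of degree $i$ in the variables
$u_j=\log_Gt_j$.

\section{Operations from Morava K-theories with arbitrary coefficients}\label{sec_main}

\subsection{Indices and admissible series}

An {\it index} is a sequence $J=(j_0,j_1,\ldots)$ of integers $0\le j_r<q$, almost all zero.
Its weight is $|J|=\sum j_rp^r$. Put $\sigma J=(0,j_0,j_1,\ldots)$ and $J[k]=\sigma^{nk}J$.
For $J\ne0$ let
$$o(J)=\min\{r:j_r\ne0\},\qquad\nu(J)=\lfloor o(J)/n\rfloor,\qquad
\nu'(J)=\min\{\lfloor r/n\rfloor:j_r\ne0,\ n\nmid r\},$$
where the minimum of the empty set is $\infty$. The Chern classes will be indexed by
$$\cC=\{J\ne0:\ n\mid o(J)\},\qquad\text{with}\quad e(J)=1+\nu'(J)-\nu(J)\ge1 .$$
Every element of $\cC$ is uniquely $J[k]$ with $o(J)=0$, and $e(J[k])=e(J)$. For each
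$i\ge1$ there is exactly one $J_i\in\cC$ of weight $i$ with $e(J_i)=\infty$. Its entries
$j_0,j_n,j_{2n},\ldots$ are the digits of $i$ in base $q$. We use the convention
$p^\infty=0$.

\begin{Def}
Let $X_J$, $J\in\cC$, be variables of weights $|J|$, and let $M$ be a $\Zp$-module. A series
$P\in M[[X_J]]$ is {\bf admissible} if $p^{e(J)}\,\partial P/\partial X_J=0$ for all $J$.
\end{Def}

Arbitrary infinite sums of monomials are allowed here. The condition says that the
coefficient of $\prod X_J^{k_J}$ is killed by $k_Jp^{e(J)}$ for every $J$. It is equivalent
to the identity $P(X_J+p^{e(J)}Y_J)=P(X_J)$. For one implication take the terms linear in
$Y$. For the other, note that
$\binom kjp^{ej}=k\binom{k-1}{j-1}p^{ej}/j$ is divisible by $kp^e$ when $j\ge1$. So an
admissible series can be evaluated on elements which are only given modulo $p^{e(J)}$.

\subsection{Statement of the main theorem}

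\begin{Th}\label{main}
Let $B^*$ be an oriented theory which satisfies one of two conditions:
\begin{itemize}
\item[(T)] $B^*$ is $q$-typical;
\item[(H)] $pB=0$ and $B^*$ has height at least $n$.
\end{itemize}
Then there are operations $c_J:\tK(n)^*\to B^*/p^{e(J)}$, $J\in\cC$, with the following
properties.
\begin{enumerate}[i)]
\item The operation $c_J$ has order at least $|J|$ and vanishes on varieties of dimension
less than $|J|$. It vanishes on $\tK(n)^m$ unless $m\equiv\sum j_r\bmod(q-1)$. If
$B^*=CH^*\ot B$, it takes values in codimension $|J|$.
\item For $o(J)=0$ the series $C_J=\sum^F_{k\ge0}c_{J[k]}s^{q^k}$ in a formal variable $s$
satisfies the Cartan formula
$$C_J(x+y)=F(C_J(x),C_J(y)).$$
\item The map $P\mapsto P(c_J)$ is an isomorphism from the ring of admissible series over
$B$ onto $[\tK(n)^*,B^*]$. More generally, for every $B$-module $M$ it identifies the
admissible series over $M$ with $\Op(G,M)$.
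\end{enumerate}
\end{Th}

\begin{Exl}
For $n=1$ the set $\cC$ consists of the $J_i$ alone. For $p=n=2$ its elements of weight at
most 4 are $(1)$, $(2)$, $(3)$, $(0,0,1)$, which have $e=\infty$, and $(1,1)$, $(2,1)$, which
have $e=1$. The first element with $e=2$ is $(1,0,0,1)$, of weight 9.
\end{Exl}

\begin{Rk}
The moduli are optimal. If $e(J)<\infty$, then $c_J$ does not lift to an operation to
$CH^*/p^{e(J)+1}$, because no admissible series over $\ZZ/p^{e(J)+1}$ reduces to $X_J$.
\end{Rk}

\subsection{Corollaries of the main theorem}

If $pB=0$, every series is admissible.

\begin{Cr}
In case (H) we have $[\tK(n)^*,B^*]=B[[c_J:J\in\cC]]$. This applies to $CH^*/p$ and to
$K(m)^*/p$ for every $m\ge n$.
\end{Cr}

The next corollary contains the main theorem of \cite{Se1}, and the generation theorem of
\cite{Se2}, where $B$ is assumed to be free over $\Zp$.

\begin{Cr}\label{torsionfree}
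Let $B^*$ be $q$-typical with $B$ torsion-free. There are operations $c_i$ of order at least
$i$, supported on $\tK(n)^i$, such that $c_{tot}=\sum c_is^i$ satisfies
$c_{tot}(x+y)=F(c_{tot}(x),c_{tot}(y))$ and $[\tK(n)^*,B^*]=B[[c_1,c_2,\ldots]]$.
\end{Cr}
\begin{proof}
The admissible series are the series in the $X_{J_i}$. Put
$$c_{tot}=\Fsum_{i\ge1}c_{J_i}s^i=\Fsum_{q\nmid i}C_{J_i}(s^i).$$
Then $c_i-c_{J_i}$ is a polynomial of weight $i$ in $c_{J_1},\ldots,c_{J_{i-1}}$, so the
$c_i$ generate freely. The Cartan formula follows from ii). The support follows from i),
since the monomials of $F$ have degree $1$ modulo $q-1$.
\end{proof}

\subsection{A ring of approximate homomorphisms}\label{sec_ring}

In this subsection and the next, $R$ is $R_T$ or $R_H$, and $G$ is the law \eqref{haz} over
$R$. Let $\Fr$ be the ring endomorphism which raises the $v_k$ and all variables $t$ to the
$p$-th power. On $R[[t_1,\ldots,t_N]]$ it lifts the Frobenius map. Let $\beta_0,\beta_1,\ldots$
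be new variables, fixed by $\Fr$. We use the ideals $\fa=(\beta_0,\ldots,\beta_{n-1})$ and
$\fb=(\beta_1,\ldots,\beta_{n-1})$ in $R[\beta]$ and in its quotients. Put
$$\gamma(t)=\Fsum_{j\ge0}\beta_jt^{p^j},\qquad
\rho(t)=[p]_F\gamma(t)-_F\Fsum_{k\ge n}\gamma(v_kt^{p^k})-_FE\Bigl(\sum_{i<n}\beta_it^{p^i}\Bigr).$$
Define $\Gamma$ as the quotient of $R[\beta]$ by the coefficients of $\rho$. We have
$\log_F\gamma=\sum\mu_jt^{p^j}$, where $\mu_j=\sum_ra_rp^{-r}\beta_{j-nr}^{q^r}$. In
particular $\mu_i=\beta_i$ for $i<n$, and
\begin{equation}\label{rec}
\log_F\rho=\sum_{j\ge n}\Bigl(p\mu_j-\sum_{k=n}^jv_k^{p^{j-k}}\mu_{j-k}\Bigr)t^{p^j}.
\end{equation}
Give $t$, $v_k$, $\beta_j$ the degrees $1$, $1-p^k$, $-p^j$. Then $\gamma$ and $\rho$ have
degree 0. So $\Gamma$ is graded, and its components are finitely generated over $\Zp$.

\begin{Lm}\label{basis}
The monomials $\beta^J=\prod\beta_r^{j_r}$, where $J$ runs over all indices, form a basis of
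$\Gamma$ over $R$. Over $\Gamma/p\fb$ the series $\gamma$ is a homomorphism $G\to F$.
\end{Lm}
\begin{proof}
Modulo $p$ and all $v_k$, the series $\rho$ is $\gamma^q$ times an invertible series. Its
coefficients then generate the ideal $(\beta_0^q,\beta_1^q,\ldots)$. By the graded Nakayama
lemma the $\beta^J$ span $\Gamma$. The $\mu_j$ are polynomial generators of
$(R\ot\QQ)[\beta]$, so \eqref{rec} gives
$\Gamma\ot\QQ=(R\ot\QQ)[\beta_0,\ldots,\beta_{n-1}]$. Moreover
$$\sum_JT^{|J|}=\prod_{r\ge0}\frac{1-T^{qp^r}}{1-T^{p^r}}=\prod_{i<n}\frac1{1-T^{p^i}} .$$
So the free $R$-module on the $\beta^J$ has the same rank as $\Gamma$ in each degree, and
its surjection onto $\Gamma$ is an isomorphism.

Put $\Lambda_i=\Fr^i(\log_G)$ for $0\le i<n$. Then $\Lambda_i\equiv t^{p^i}$ modulo $t^q$.
By \eqref{haz}, the coefficients of $\Lambda_i$ satisfy the recursion which \eqref{rec}
imposes on the $\mu_j$. Hence $\log_F\gamma=\sum_{i<n}\beta_i\Lambda_i$ over $\Gamma\ot\QQ$.

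Let $G_i$ be obtained by applying $\Fr^i$ to the coefficients of $G$. Then
$\Lambda_i(t)=\log_{G_i}(t^{p^i})$ and
$(t+_Gt')^{p^i}\equiv t^{p^i}+_{G_i}(t')^{p^i}$ modulo $p$. By Lemma \ref{honda}(1),
$\Lambda_i(t+_Gt')-\Lambda_i(t)-\Lambda_i(t')=ph_i$ with $h_i\in R[[t,t']]$. Also $h_0=0$.
As $\Gamma$ is torsion-free, we get
$$\gamma(t+_Gt')-_F\gamma(t)-_F\gamma(t')=E\Bigl(\sum_{0<i<n}\beta_ih_i\Bigr),$$
which vanishes modulo $p\fb$.
\end{proof}

Let $\lambda_J:\Gamma\to R$ be the coordinate functions of this basis. We also regard them
as $R$-linear forms on $R[\beta]$. Note that $\lambda_0$ is the augmentation
$\beta_j\mapsto0$. Let $V$ be the endomorphism of the $R$-algebra $R[\beta]$ with
$V\beta_0=0$ and $V\beta_j=\beta_{j-1}$ for $j\ge1$.

\begin{Lm}\label{congr}
Let $J\ne0$ be an index.
\begin{enumerate}
\item $\lambda_J(\fa)\subset p^{\nu(J)}R$.
\item $\lambda_{\sigma J}(h)\equiv\Fr\,\lambda_J(Vh)\bmod p^{\nu(J)+1}$ for all
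$h\in\Zp[\beta]$.
\item If $R=R_T$, then $\lambda_J(\fb)\subset p^{\nu'(J)}R$.
\end{enumerate}
\end{Lm}
\begin{proof}
We first show that (1) implies (2) for the same $J$. We have
$V\gamma(t)=\gamma(t^p)=\Fr\,\gamma(t)$, and likewise $V$ and $\Fr$ agree on
$\gamma(v_kt^{p^k})$. The last term of $\rho$ and its images under $V$ and $\Fr$ vanish
modulo $p\fa$. So $V\rho\equiv\Fr\,\rho$ modulo $p\fa$.

Let $\lambda'$ be the $R$-linear form on $R[\beta]$ which equals $\Fr\circ\lambda_J$ on
$\Zp[\beta]$. Then $\lambda'\circ\Fr=\Fr\circ\lambda_J$, so $\lambda'$ kills the ideal
generated by the coefficients of $\Fr\,\rho$. By (1) it maps $p\fa$ into $p^{\nu(J)+1}R$.
Hence $\lambda'\circ V$ factors through $\Gamma$ modulo $p^{\nu(J)+1}$. On the basis
monomials it agrees with $\lambda_{\sigma J}$. This gives (2).

Now we prove (1) by induction on $o(J)$. It is trivial for $o(J)<n$. Let $J=\sigma^nI$.
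Applying (2) to $I,\sigma I,\ldots,\sigma^{n-1}I$, we get
$\lambda_J(h)\equiv\Fr^n\lambda_I(V^nh)$ modulo $p^{\nu(I)+1}=p^{\nu(J)}$ for
$h\in\Zp[\beta]$. Since $V^n\fa=0$, (1) follows.

For (3), note that over $R_T$ the recursion \eqref{rec} links only subscripts congruent
modulo $n$. So in $\Gamma\ot\QQ$ we have $\beta_j\in(R\ot\QQ)[\beta_i]$ for $j\equiv i$,
$0\le i<n$. Let $\Gamma_i$ be the $R$-span of the $\beta^J$ with $J$ supported on $i+n\NN$.
Counting ranks gives $\Gamma_i\ot\QQ=(R\ot\QQ)[\beta_i]$. Thus
$\Gamma_i=\Gamma\cap(R\ot\QQ)[\beta_i]$ is a subring, and $\Gamma=\bigotimes_i\Gamma_i$.
Accordingly $\lambda_J=\bigotimes_i\lambda_{J^{(i)}}$, where $J^{(i)}$ is the part of $J$
supported on $i+n\NN$. So $\lambda_J(\beta_i\Gamma)$ is zero if $J^{(i)}=0$, and otherwise it
lies in $p^{\nu(J^{(i)})}R$ by (1). Letting $i$ run over $1,\ldots,n-1$ proves (3).
\end{proof}

\subsection{Construction of Chern classes}\label{sec_constr}

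For $x\in\Zp[[z_1,\ldots,z_N]]$ put
$$\Phi(x)=x(\gamma(t_1),\ldots,\gamma(t_N)),\qquad
w_J(x)=\lambda_J\Phi(x)\in R[[t_1,\ldots,t_N]].$$
The map $w_J$ is additive, and its values are homogeneous of degree $|J|$. Since
$V\gamma(t)=\gamma(t^p)$, Lemma \ref{congr}(2) gives
\begin{equation}\label{dwork}
w_{\sigma J}(x)\equiv\Fr\,w_J(x)\mod p^{\nu(J)+1}.
\end{equation}

We use the Witt vectors attached to $F$, as in \cite[Section 25]{Ha}. Put
$$W_k(X)=\sum_{j=0}^ka_{k-j}p^jX_j^{q^{k-j}},\qquad\text{so that}\quad
\log_F\Fsum_kX_ks^{q^k}=\sum_kp^{-k}W_k(X)s^{q^k}.$$
Any series without constant term is uniquely an $F$-sum of monomials, one for each exponent.
If its logarithm involves only exponents $q^k$, then so does this $F$-sum. Hence the
equations $W_k(X\oplus Y)=W_k(X)+W_k(Y)$ define a commutative group law $\oplus$ by
polynomials over $\Zp$. Its $k$-th component is $X_k+Y_k$ plus a polynomial in earlier
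variables, and it is homogeneous if $X_j$ and $Y_j$ have weight $q^j$.

For $o(J)=0$ and $x\in\tK_N$ we define series $c_{J[k]}(x)$ over $R\ot\QQ$ by
\begin{equation}\label{defc}
W_k\bigl(c_J(x),c_{J[1]}(x),\ldots,c_{J[k]}(x)\bigr)=a_k\,w_{J[k]}(x),\qquad k\ge0 .
\end{equation}
Write $c(x)=(c_J(x))_{J\in\cC}$, and let $\oplus$ act separately on each block
$(X_{J[k]})_{k\ge0}$. Then
\begin{equation}\label{cartan}
c(x+y)=c(x)\oplus c(y).
\end{equation}

\begin{Prop}\label{constr}
For $J\in\cC$ the series $c_J(x)$ has coefficients in $R$. The map $c_J$ commutes with
substitutions modulo $p^{e(J)}$ if $R=R_T$, and modulo $p$ if $R=R_H$.
\end{Prop}
\begin{proof}
Let $o(J)=0$ and put $y_j=c_{J[j]}(x)$. The series $y_0=w_J(x)$ is integral. Suppose that
$y_0,\ldots,y_{k-1}$ are integral. For $1\le r\le k$, \eqref{dwork} gives
$w_{J[k]}\equiv\Fr^{nr}w_{J[k-r]}$ modulo $p^{k-r+1}$. For $j\le k-r$ we also have
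$(\Fr^{nr}y_j)^{q^{k-r-j}}\equiv y_j^{q^{k-j}}$ modulo $p^{k-r-j+1}$. Using
Lemma \ref{honda}(2) twice, we obtain modulo $p^k$
\begin{align*}
a_kw_{J[k]}(x)&\equiv\sum_{r=1}^k\eta_rp^{r-1}\Fr^{nr}W_{k-r}(y)\\
&\equiv\sum_{r=1}^k\sum_{j=0}^{k-r}\eta_rp^{r-1}a_{k-r-j}\,p^jy_j^{q^{k-j}}
=\sum_{j<k}a_{k-j}p^jy_j^{q^{k-j}} .
\end{align*}
By \eqref{defc} the difference of the two ends is $p^ky_k$. So $y_k$ is integral.

Put $e=e(J)$ if $R=R_T$, and $e=1$ if $R=R_H$. Let $\theta$ be a substitution. By
Lemma \ref{basis}, $\Phi$ commutes with $\theta$ over $\Gamma/p\fb$. By
Lemma \ref{congr}(3) or (1), $w_{J[k]}$ commutes with $\theta$ modulo $p^{e+k}$. So the
sequences $y'_j=c_{J[j]}(\theta x)$ and $y''_j=\theta c_{J[j]}(x)$ satisfy
$W_k(y')\equiv W_k(y'')$ modulo $p^{e+k}$. If $y'_j\equiv y''_j$ modulo $p^e$ for $j<k$, then
the corresponding terms of $W_k$ agree modulo $p^{e+k}$. Hence $y'_k\equiv y''_k$ modulo
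$p^e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, i) and ii)]
After a change of orientation, the law of $B^*$ is induced from $R_T$ or from $R_H/p$.
Proposition \ref{constr} and Theorem \ref{vishik} give operations $c_J$ to the graded free
theory over $R_T/p^{e(J)}$, respectively $R_H/p$. We compose them with the canonical
morphism to $B^*/p^{e(J)}$. Property ii) is \eqref{cartan}.

By \eqref{defc} the series $c_J(x)$ is homogeneous of degree $|J|$. Since $R$ lives in
non-positive degrees and $\Omega^d(X)=0$ for $d>\dim X$, this gives the statements on order,
dimension and codimension. Finally, $\Gamma$ has a second grading, by $\ZZ/(q-1)$, in which
$R$ has degree 0 and each $\beta_j$ has degree 1. Indeed, all coefficients of $\gamma$ and
$\rho$ have degree 1. If $x$ has degree $m$, so do the coefficients of $\Phi(x)$. Unless
$m\equiv\sum j_r$, all $w_{J[k]}(x)$ vanish, and so do all $c_{J[k]}(x)$.
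\end{proof}

\subsection{Additive operations to Chow groups}\label{sec_add}

Setting all $v_k$ to zero, we obtain a ring $\Gamma^0$ with $\Zp$-basis $\beta^J$, and maps
$w^0_J$ and $c^0_J$. They are the same for both choices of $R$. The polynomial $c^0_J(x)$ is
the part of $c_J(x)$ of degree $|J|$ in the $t_i$. The map $c^0_J$ commutes with the
substitutions for $G_a$ modulo $p^{e(J)}$.

\begin{Lm}\label{carry}
In $\Gamma^0$ the element $\beta_j^q$ is a unit multiple of $p\beta_{j+n}$.
\end{Lm}
\begin{proof}
By \eqref{rec} we have $\mu_j=0$ for $j\ge n$. So $\beta_{i+nk}=\kappa_k\beta_i^{q^k}$ for
$i<n$, where $\kappa_0=1$ and $\kappa_k=-\sum_{r=1}^ka_rp^{-r}\kappa_{k-r}^{q^r}$. By
induction $\kappa_k$ has $p$-adic valuation $-(q^k-1)/(q-1)$. Indeed, the $r$-th summand has
valuation $-r-(q^k-q^r)/(q-1)$, which increases strictly with $r$. Thus $\kappa_k^q$ and
$p\kappa_{k+1}$ have the same valuation.
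\end{proof}

\begin{Prop}\label{addchow}
For any $\Zp$-module $M$, every additive $\phi\in\Op^d(M)$ equals $P(c^0)$ for an admissible
polynomial $P$ of weight $d$.
\end{Prop}
\begin{proof}
{\bf Step 1.} Let $Q=Q_{G_a}$, taken over $\Zp$, with its universal homomorphism $g$. We show
that there is a ring homomorphism $\Gamma^0/p\fb\to Q$ taking $\gamma$ to $g$.

Write $g$ as an $F$-sum of monomials, and split it as $g=h_1+_Fh_2$, where $h_1$ collects the
monomials with $p$-power exponents. Suppose that $h_2=\alpha t^m+\ldots$ with $\alpha\ne0$.
Choose a prime $\ell\ne p$ dividing $m$, and adjoin a root $\zeta$ of
$1+T+\ldots+T^{\ell-1}$. The operator $h\mapsto\sum^F_{i<\ell}h(\zeta^it)$ kills $g$, because
$g$ is a homomorphism from $G_a$. It kills $h_1$, as one checks universally with the
logarithm. But it takes $h_2$ to $\ell\alpha t^m+\ldots\ne0$. So $h_2=0$, and $g$ is the
image of $\gamma$ under a homomorphism $\Zp[\beta]\to Q$.

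The polynomials $\omega_j=p^j\mu_j$ are integral, and over $\Zp[\beta]$ we have
$$\log_F'(\gamma(t))\,\gamma'(t)=\sum_j\omega_jt^{p^j-1},\qquad
\gamma(pt)=E\Bigl(\sum_jp^{\,p^j-1-j}\,\omega_jt^{p^j}\Bigr).$$
For a homomorphism from $G_a$ the first series is constant. So $\omega_j=0$ in $Q$ for
$j\ge1$, and $[p]_Fg(t)=g(pt)=E(\beta_0t)$. The law $F$ is additive in degrees below $q$.
Comparing coefficients modulo $t^q$, we get $p\beta_i=0$ in $Q$ for $0<i<n$. Therefore
$E(\beta_0t)=E(\sum_{i<n}\beta_it^{p^i})$, and $\rho=0$ over $Q$.

{\bf Step 2.} By Lemma \ref{additive} and Step 1, $\phi=\lambda\Phi$ for a linear map
$\lambda:\Gamma^0/p\fb\to M$. Thus $\phi=\sum_{|J|=d}m_Jw^0_J$ with $m_J=\lambda(\beta^J)$.
We may assume that $d\ge1$. By Lemma \ref{carry} and induction on $k$ we have
$p^k\beta_{i+nk}\in\beta_i\Gamma^0$. Hence $p^{1+\nu'(J)}m_J=0$.

Write $J=\sigma^i(I[k])$ with $o(I)=0$ and $0\le i<n$. If $i=0$, then $p^{e(I)+k}m_J=0$ and
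$$m_Jw^0_J=a_k^{-1}m_J\,W_k(c^0_I,\ldots,c^0_{I[k]}).$$
This polynomial is admissible, because the partial derivatives of $W_k$ are divisible by
$p^k$. If $i>0$, then $\nu'(J)=k$ and $p^{k+1}m_J=0$. By \eqref{dwork} and \eqref{defc},
$$m_Jw^0_J=m_J\,\Fr^iw^0_{I[k]}
=a_k^{-1}m_J\,W_k\bigl((c^0_I)^{p^i},\ldots,(c^0_{I[k]})^{p^i}\bigr).$$
All partial derivatives of this polynomial are zero, so it is admissible too.
\end{proof}

\subsection{Chern classes generate all operations}\label{sec_gen}

\begin{Lm}\label{indep}
Let $M$ be a $\Zp$-module and $P\in M[X_J:J\in\cC]$. If $P(c^0(x))=0$ for all $N$ and all
$x\in\tK_N$, then $P=0$. The same holds for polynomials in several sets of variables,
evaluated on $c^0(x),c^0(y),\ldots$, where $x,y,\ldots$ involve disjoint sets of the $z_i$.
\end{Lm}
\begin{proof}
The second claim follows by applying the first one repeatedly. Suppose that $P\ne0$ is a
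relation. The submodule generated by its coefficients surjects onto $\Fp$, so there is a
non-zero relation over $\Fp$. Take a homogeneous one of least weight, again called $P$.

By Lemma \ref{carry}, multiplication by $\beta_0$ acts on the basis of $\Gamma^0$ as follows.
It adds 1 to the number with base-$q$ digits $j_0,j_n,j_{2n},\ldots$, and each carry
contributes a unit multiple of $p$. For $J\in\cC$, let $J^-$ be the index obtained by
subtracting 1 from this number. Then the form $h\mapsto\lambda_J(\beta_0h)$ is a unit multiple
of $p^{\nu(J)}\lambda_{J^-}$. The map $J\mapsto J^-$ is injective.

Let $y$ be a series in the $z_i$, possibly with a constant term, and let $z_0$ be a new
variable. Then $\Phi(yz_0)\equiv\beta_0\Phi(y)t_0$ modulo $t_0^2$. By \eqref{defc},
$$c^0_J(yz_0)\equiv\varepsilon_J\,w^0_{J^-}(y)\,t_0\mod t_0^2,\qquad
\varepsilon_J\in\Zp^\times .$$
Let $D_JP$ be the derivative of $P(X\oplus Y)$ in $Y_J$ at $Y=0$. Take $x$ in variables
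disjoint from those of $yz_0$. By \eqref{cartan}, the coefficient of $t_0$ in
$P(c^0(x+yz_0))$ is
$$\sum_J\varepsilon_J\,(D_JP)(c^0(x))\,w^0_{J^-}(y)=0 .$$
The coefficients of $\Phi(1),\Phi(z_1),\Phi(z_1z_2),\ldots$ span $\Gamma^0$. So the maps
$w^0_I$ are linearly independent modulo $p$, and each $D_JP$ is a relation. By minimality
$D_JP=0$.

Now $D_J$ is $\partial/\partial X_J$ plus a combination of the $\partial/\partial X_I$ with
$|I|>|J|$. Hence all partial derivatives of $P$ vanish, and $P=P_1^p$. Polynomial rings over
$\Fp$ are reduced, so $P_1$ is a relation of smaller weight. This is a contradiction.
\end{proof}

\begin{Lm}\label{cocycle}
Let $M$ be a divisible $\Zp$-module. Let $C(X,Y)$ be a polynomial over $M$ which is admissible
in both sets of variables. Suppose that $C$ is a symmetric $2$-cocycle for $\oplus$ and that
$C(X,0)=0$. Then $C=P(X\oplus Y)-P(X)-P(Y)$ for an admissible polynomial $P$.
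\end{Lm}
\begin{proof}
Enumerate $\cC$ by non-decreasing weight. For a $\Zp$-algebra $S$, let $\cN_r(S)$ be the
product of the sets $S/p^{e(J)}$ over the first $r$ indices. As $e$ is constant on blocks,
$\oplus$ makes $\cN_r$ a functor to abelian groups. Put $\underline M(S)=M\ot S$. By the
Yoneda lemma, the natural maps of sets $\cN_r\to\underline M$ are exactly the admissible
polynomials in the first $r$ variables. So it suffices to split every extension of functors
to abelian groups
$$0\to\underline M\to\mathcal E\to\cN_r\to0$$
which has a natural set-theoretic section.

First consider the same problem for the additive group $S\mapsto S/p^e$ in place of $\cN_r$.
We use Lazard's lemma \cite[Lemme 3]{La}, which holds for coefficients in any abelian group.
It says that a symmetric cocycle, homogeneous of degree $k\ge2$, is a multiple of
$((X+Y)^k-X^k-Y^k)/d_k$, where $d_k$ is the greatest common divisor of the coefficients of the
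numerator. As $M$ is divisible, the cocycle is the coboundary of some $mX^k$. Its coefficient
of $X^{k-1}Y$ is $km$. If the cocycle is admissible, then $p^ekm=0$, so $mX^k$ is admissible.
Thus the extension splits.

Now use induction on $r$. The projection $\cN_r\to\cN_{r-1}$ has a natural set-theoretic
section, and its kernel is an additive group as above. So the kernel lifts to a subgroup
$\mathcal A\subset\mathcal E$. The quotient $\mathcal E/\mathcal A$ is an extension of
$\cN_{r-1}$ by $\underline M$ with a natural section. By induction it retracts onto
$\underline M$, and hence so does $\mathcal E$.
\end{proof}

\begin{Prop}\label{chow}
For any $\Zp$-module $M$, every $\phi\in\Op^d(M)$ equals $P(c^0)$ for a unique admissible
polynomial $P$ of weight $d$.
\end{Prop}
\begin{proof}
Uniqueness is Lemma \ref{indep}. We prove existence by induction on $d$, for all $M$ at once.

{\bf Base of induction.} Setting all variables to zero shows that $\Op^0(M)=M$.

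{\bf Induction step.} Let $d\ge1$, so that $\phi(0)=0$. Assume first that $M$ is divisible.
For $x$ and $y$ in disjoint sets of variables $z$ and $z'$, put
$$\partial\phi(x,y)=\phi(x+y)-\phi(x)-\phi(y).$$
This vanishes when $t=0$ or $t'=0$. So it is a sum of components of bidegrees $(a,b)$ with
$a+b=d$ and $0<a,b<d$.

For fixed $y$, the coefficient of a monomial in $t'$ in the $(a,b)$-component lies in
$\Op^a(M)$. By induction this component is $\sum_Am_A(y)\,c^0(x)^A$, where $X^A$ runs over the
monomials of weight $a$. The polynomial $m_A(y)$ has coefficients in
$$M_A=\{m\in M:\ mX^A\text{ is admissible}\}.$$
By uniqueness, $m_A$ commutes with substitutions in $y$. So $m_A\in\Op^b(M_A)$, and the
induction hypothesis applies to it. We obtain
$\partial\phi(x,y)=C(c^0(x),c^0(y))$, where $C$ has weight $d$, is admissible in both sets of
variables, and satisfies $C(X,0)=0$.

The function $\partial\phi$ is a symmetric cocycle. By \eqref{cartan} and Lemma \ref{indep},
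so is $C$. Take $P$ from Lemma \ref{cocycle} and keep its part of weight $d$. Then
$\phi-P(c^0)$ is additive on elements in disjoint variables. By identifying variables we see
that it is additive. Proposition \ref{addchow} completes this case.

In general, embed $M$ into a divisible module $M'$ and write $\phi=P(c^0)$ with $P$ admissible
over $M'$. By Lemma \ref{indep} the image of $P$ over $M'/M$ is zero. So $P$ has coefficients
in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, iii)]
By Proposition \ref{constr}, an admissible series $P$ over $M$ defines an operation
$P(c)\in\Op(G,M)$. Let $P_d\ne0$ be its part of least weight. Then $P(c)$ has order at least
$d$, and its part of degree $d$ is $P_d(c^0)$. This is non-zero by Lemma \ref{indep}, which
proves injectivity.

Conversely, let $\phi\in\Op(G,M)$ have order at least $d$. By Proposition \ref{chow}, its part
of degree $d$ is $P_d(c^0)$ for an admissible $P_d$. Then $\phi-P_d(c)$ has order at least
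$d+1$. Starting from $d=0$, we obtain $\phi=\sum_dP_d(c)$.
\end{proof}

\subsection{Steenrod operations do not suffice}

It was expected in \cite[Section 4.5]{Se1} that the additive operations to $CH^*/p$ are
generated over the Steenrod algebra by the gradable ones, that is, by the reductions of
integral additive operations. This fails even if all integral operations and their products
are allowed.

\begin{Prop}\label{steenrod}
Let $n\ge2$ and $J=(q-1,2,0,\ldots)$. The operation $c_J:\tK(n)^*\to CH^{q-1+2p}/p$ is
additive. It does not belong to the smallest subring of $[\tK(n)^*,CH^*/p]$ which contains the
reductions of all integral operations and is stable under Steenrod operations.
\end{Prop}
\begin{proof}
Since $o(J)=0$, we have $c^0_J=w^0_J$, which is additive. Let $x=z_1\cdots z_{q+1}$. The
coefficient of $t_1^pt_2^pt_3\cdots t_{q+1}$ in $\Phi(x)$ is $\beta^J$. So $c^0_J(x)$ is
non-zero modulo $p$. Its degree $q-1+2p$ is less than $2q$.

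On the other hand, $c^0_{J_i}(x)=0$ for $i\le q$ by divisibility by $t_1\cdots t_{q+1}$, and
for $q+1<i<2q$ by Theorem \ref{main}, i). For $i=q+1$ it equals
$\lambda_{J_i}(\beta_0^{q+1})t_1\cdots t_{q+1}$, which is divisible by $p$ by
Lemma \ref{carry}. So the reduction of any integral operation, evaluated at $x$, has no terms
of degrees $1,\ldots,2q-1$. Sums, products and Steenrod operations preserve this property.
\end{proof}

\section{$K(n)$-orientable theories}\label{sec_orient}

The following definition takes the conclusions of the main theorem of \cite{Se2} as axioms.

\begin{Def}
An oriented theory $B^*$ is {\bf $K(n)$-orientable} if there are operations
$c_i:\tK(n)^*\to B^*$ of order at least $i$, for $i\ge1$, such that $c_{tot}=\sum c_is^i$
satisfies the Cartan formula and every operation $\tK(n)^*\to B^*$ is a unique series in the
$c_i$ over $B$.
\end{Def}

For $n=1$ every theory is $K(1)$-orientable.

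\begin{Th}\label{orient}
Let $n\ge2$. An oriented theory $B^*$ over a $\Zp$-algebra is $K(n)$-orientable if and only if
$B$ is torsion-free and $B^*$ is $q$-typical.
\end{Th}

The proof uses an operation which exists for every target. If $x\in\tK_N$ has linear part
$\sum m_jz_j$, put
$$\delta(x)=\Gsum_j[m_j]_G(t_j).$$
This commutes with substitutions, so $\delta\in\Op(G,B)$. It plays the role of the first Chern
class of the determinant of $x$.

\begin{proof}
One direction is Corollary \ref{torsionfree}. Let $B^*$ be $K(n)$-orientable. By the Cartan
formula $c_1$ is additive. Put $f(t)=c_1(z)$. Since $\delta(z)=t$ and $\delta$ is a series in
the $c_i$, the linear coefficient of $f$ is a unit.

{\bf Step 1.} The theory $B^*/p$ has height at least $n$.

We have $[p]_F(z)\equiv pz$ modulo $z^q$. By continuity and additivity,
$f([p]_G(t))=c_1([p]_F(z))\equiv pf(t)$ modulo $t^q$. Hence $[p]_G(t)\equiv0$ modulo $(p,t^q)$.

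{\bf Step 2.} The ring $B$ is torsion-free.

Let $M=\{b\in B:pb=0\}$, a module over $B/p$. The module $\Op(G,M)$ consists of the elements
of $\Op(G,B)$ killed by $p$, so it equals $M[[c_1,c_2,\ldots]]$. By Step 1 and
Theorem \ref{main} it also equals $M[[c_J:J\in\cC]]$. Moreover, the reduction of $c_i$ modulo
$p$ is a series over $B/p$ in the $c_J$, with all terms of weight at least $i$.

Discarding the terms of weight greater than $p+1$, we get a surjection $M^a\to M^b$ given by a
matrix over $B/p$. Here $a$ and $b$ count the monomials of weight at most $p+1$ in the $c_i$
and in the $c_J$. We have $a<b$, because $\cC$ contains $(1,1,0,\ldots)$ besides the $J_i$.

Let $S$ be the Noetherian subring of $B/p$ generated by the entries of the matrix, and let
$M^\vee=\mathrm{Hom}(M,\QQ/\ZZ)$. The transposed matrix gives an injection
$(M^\vee)^b\to(M^\vee)^a$. If $M\ne0$, then $M^\vee$ has a submodule $S/\mathfrak p$ with
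$\mathfrak p$ prime. We would get an injection $(S/\mathfrak p)^b\to(S/\mathfrak p)^a$, which
is impossible. So $M=0$.

{\bf Step 3.} By \eqref{ch}, $f=\sum\alpha_i\,ch_i(z)$. The series $\exp_F(u)$ involves only
exponents congruent to 1 modulo $q-1$, so the same is true of $f$ as a series in $u$. Now apply
Lemma \ref{typ} to $f/f'(0)$.
\end{proof}

\section{Operations to non-typical theories}\label{sec_other}

If $x\in\tK_N$ has linear part $\sum m_jz_j$, put $\pi(x)=x-\sum_j^F[m_j]_F(z_j)$. The map
$\pi$ commutes with substitutions and retracts $\tK_N$ onto the set $K^{(2)}_N$ of series
without constant or linear terms. A homomorphism $f:G\to G'$ of laws over $B$ gives a map
$f^*:\Op(G',B)\to\Op(G,B)$, which replaces each $t_i$ by $f(t_i)$.

\begin{Th}\label{other}
Let $B^*$ be an oriented theory with law $G$.
\begin{enumerate}
\item Let $B$ be an integral domain of characteristic $p$. If $G$ does not have height at
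least $n$, then $[\tK(n)^*,B^*]=B[[\delta]]$.
\item Let $B$ be torsion-free, with $\bigcap_kp^kB=0$ and $B/p$ an integral domain. If $G$ is
not $q$-typical, then $[\tK(n)^*,B^*]=B[[\delta]]$.
\item Let $B$ be a complete discrete valuation ring of characteristic $0$ and residue
characteristic $p$. If $G$ has no non-zero homomorphism to a $q$-typical law over $B$, then
$[\tK(n)^*,B^*]=B[[\delta]]$. Otherwise there is such a homomorphism $f:G\to G'$ for which
$$[\tK(n)^*,B^*]=B[[\delta,\ f^*c_2\circ\pi,\ f^*c_3\circ\pi,\ \ldots]]$$
is a free power series ring. Here the $c_i$ are the classes of Corollary \ref{torsionfree}
for $G'$.
\end{enumerate}
\end{Th}

The cases excluded in (1) and (2) are covered by Theorem \ref{main}, as are all theories over
$\QQ$-algebras. Over a field of characteristic $p$, the height of a $q$-typical law is infinite
or divisible by $n$. So for $n\ge2$ part (2) applies to $\Omega^*\ot\Zp$, to $BP^*$, and to
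$K(m)^*$ with $n\nmid m$.

\subsection{Reduction to additive operations}

\begin{Lm}\label{det}
Every $\phi\in\Op(G,B)$ is uniquely a sum $\sum_{k\ge0}\phi_k\delta^k$, where
$\phi_k\in\Op(G,B)$ and $\phi_k=\phi_k\circ\pi$.
\end{Lm}
\begin{proof}
Let $z_0$ be a new variable. Evaluating at $\pi(x)+z_0$, we see that $\phi_k(x)$ must be the
coefficient of $t_0^k$ in $\phi(\pi(x)+z_0)$. Define $\phi_k$ in this way. The substitution
$z_0\mapsto\sum^F_j[m_j]_F(z_j)$ then gives the formula.
\end{proof}

Let $B$ be as in Theorem \ref{other}(3). Let $\mathbf C$ be the completed algebraic closure of
its fraction field, with ring of integers $\cO$ and maximal ideal $\fm$. Let $H$ be a finite
Galois-stable subgroup of $(\fm,+_G)$ consisting of algebraic elements. A series in
$t_1,\ldots,t_N$ is {\it $H$-invariant} if it is fixed by $t_i\mapsto t_i+_Gh$ for each $i$ and
each $h\in H$.

We recall Lubin's quotient construction \cite{Lu}. The series $f(t)=\prod_{h\in H}(t+_Gh)$
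lies in $B[[t]]$, is $H$-invariant, and is non-zero modulo the maximal ideal. Its zeros in
$\fm$ are simple and form the set $H$. If $g\in B[[t]]$ is $H$-invariant, then by Weierstrass
division $g-g(0)$ is $f$ times an $H$-invariant series. Iterating, and treating one variable at
a time, we see that the $H$-invariant series over $B$ form the ring
$B[[f(t_1),\ldots,f(t_N)]]$. This ring is closed in the $t$-adic topology. It follows that
$f(t+_Gt')=G'(f(t),f(t'))$ for a law $G'=G/H$ over $B$. An operation with $H$-invariant values
is $f^*\psi$ for a unique $\psi\in\Op(G',B)$.

\begin{Lm}\label{poly}
Let $\phi\in\Op(G,B)$ and $x\in K^{(2)}_N$.
\begin{enumerate}[a)]
\item Let $B$ be any ring. If $\Op(G,B)$ has no non-zero additive element, then
$\phi(x)=\phi(0)$. Consequently $\Op(G,B)=B[[\delta]]$.
\item Let $B$ and $H$ be as above. If all additive operations have $H$-invariant values, then
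$\phi(x)$ is $H$-invariant.
\end{enumerate}
\end{Lm}
\begin{proof}
For an operation $\psi$ with $\psi(0)=0$ put
$$\psi^{(r)}(y_1,\ldots,y_r)=\sum_{S\subset\{1,\ldots,r\}}(-1)^{r-|S|}\,
\psi\Bigl(\sum_{i\in S}y_i\Bigr).$$

{\bf Step 1.} If $\psi^{(r+1)}=0$ for some $r$, then $\psi=0$ in case a), and $\psi$ has
$H$-invariant values in case b).

We use induction on $r$, the case $r=0$ being trivial. The map $\psi^{(r)}$ is additive in each
argument. Take the $y_i$ in disjoint variables and fix all but one. The coefficient of any
monomial in the variables of the fixed arguments is an additive operation in the remaining
argument. So the values of $\psi^{(r)}$ are zero in case a) and $H$-invariant in case b). This
persists after identifying variables. In case a) we conclude by induction. In case b) the
operation $\chi(y)=r!\,\psi(y)-\psi^{(r)}(y,\ldots,y)$ satisfies $\chi^{(r)}=0$. By induction its
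values are $H$-invariant, and hence so are those of $\psi$.

{\bf Step 2.} Fix an element $x_0$ and a new variable $z_0$, and let $y$ run over series without
constant term in further variables. Fix a monomial in $t_0$ and the variables of $x_0$, of degree
$k$ in $t_0$. Let $\psi(y)$ be its coefficient in $\phi(x_0+z_0y)-\phi(x_0)$. Then $\psi$ is an
operation with $\psi^{(k+1)}=0$.

Indeed, take new variables $z_{0,1},\ldots,z_{0,k+1}$. The sum
$\sum_S(-1)^{|S|}\phi(x_0+\sum_{i\in S}z_{0,i}y_i)$ vanishes when any $t_{0,i}$ is set to zero.
So it is divisible by their product. After we identify all $z_{0,i}$ with $z_0$, it is divisible
by $t_0^{k+1}$.

{\bf Step 3.} By continuity and identification of variables, we may assume that $x$ is a finite
linear combination of monomials of degree at least 2 in which no variable occurs twice. Given a
variable $z_1$ of $x$, write $x=x_0+z_0y$, where $z_0y$ is the term containing $z_1$ and
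$z_0\ne z_1$. Apply Steps 1 and 2. In case a) we get $\phi(x)=\phi(x_0)$, and so
$\phi(x)=\phi(0)$ by induction on the number of terms. The last claim of a) then follows from
Lemma \ref{det}. In case b) we get that $\phi(x)$ is invariant in the variable $t_1$.
\end{proof}

\subsection{Additive operations over a discrete valuation ring}

Let $B$ be as in Theorem \ref{other}(3), and suppose that $\Op(G,B)$ has a non-zero additive
element. Let $H_G$ be the group of those $h\in\fm$ for which $t_1\mapsto t_1+_Gh$ fixes all values
of all additive operations. Some such value has a non-constant coefficient $g(t_1)\in B[[t_1]]$
with respect to the other variables, and $g(h)=g(0)$ for $h\in H_G$. By Weierstrass preparation,
$H_G$ is finite and consists of algebraic elements. It is Galois-stable. Permuting variables shows
that all additive operations have $H_G$-invariant values.

\begin{Lm}\label{zeta}
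Suppose that $H_G=0$. Then for every $\zeta\in\mathbf C$ with $\zeta^{q-1}=1$ the series
$[\zeta](t)=\exp_G(\zeta\log_Gt)$ has coefficients in $\cO$.
\end{Lm}
\begin{proof}
Let $g=\phi(x)$ be a value of an additive operation. Extend $\phi$ linearly to series over the
finite free $\Zp$-algebra $\Zp[\zeta]\subset\cO$. The extension has values with coefficients in
$\cO$ and is still given by \eqref{ch}. As $\log_F(\zeta z)=\zeta\log_F(z)$, its value on
$x(z_1+_Fz'-_F\zeta z'',z_2,\ldots,z_N)$ is
$$\Theta=g\bigl(t_1+_Gt'-_G[\zeta](t''),\,t_2,\ldots,t_N\bigr).$$
So $\Theta$ has coefficients in $\cO$.

Let $D$ be the closed disc of radius $r<1$ about 0, with $r\in|\mathbf C^\times|$. The derivative
of $\log_G$ is a unit of $B[[t]]$. By the Weierstrass finiteness theorem, $\log_G$ is a finite
\'etale map from $D$ onto a closed disc about 0. Hence the affinoid curve
$$Z=\{(t',t'')\in D\times D:\ \log_Gt'=\zeta\log_Gt''\}$$
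is finite \'etale over $D$ through $t''$. Let $Z^0$ be the connected component of the origin. It
is smooth and connected, so a function on $Z^0$ is zero if it vanishes in the completed local
ring at the origin. In that ring $t'=[\zeta](t'')$.

The coefficient of any monomial in $t_1,\ldots,t_N$ in $\Theta-g$ is an analytic function on
$D\times D$. It vanishes in this completed local ring, and so on $Z^0$. For a point
$(h,0)\in Z^0$ we get $g(t_1+_Gh,t_2,\ldots,t_N)=g$. Since $g$ was arbitrary, $h\in H_G=0$.

Thus $Z^0\to D$ has degree one. So $Z^0$ is the graph of an analytic map $D\to D$, whose Taylor
series is $[\zeta]=\sum b_it^i$. Therefore $|b_i|r^i\le r$. Letting $r$ tend to 1 gives
$|b_i|\le1$.
\end{proof}

Consider the series
\begin{equation}\label{average}
\frac1{q-1}\sum_{\zeta^{q-1}=1}\zeta^{-1}[\zeta](t)=t+\ldots
\end{equation}
It is the part of $\exp_G(u)$ with exponents congruent to 1 modulo $q-1$, evaluated at
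$u=\log_Gt$. So its coefficients lie in $B\ot\QQ$. If they lie in $B$, then $G$ is $q$-typical by
Lemma \ref{typ}.

\begin{proof}[Proof of Theorem \ref{other}]
(1) We have $[p]_G(t)=vt^m+\ldots$ with $v\ne0$ and $m<q$. Let $g=\alpha t^d+\ldots$ be a
homomorphism $G\to F$ over an algebra over the fraction field of $B$. The coefficient of $t^{dm}$
in $g([p]_G(t))=[p]_F(g(t))$ gives $\alpha v^d=0$. So $g=0$. By Lemma \ref{additive}, applied
over the fraction field, there are no non-zero additive operations. Lemma \ref{poly}a) concludes.

(3) Suppose that there is no non-zero additive operation. Then $\Op(G,B)=B[[\delta]]$ by
Lemma \ref{poly}a). Also $G$ has no non-zero homomorphism $f$ to a $q$-typical law, since
$f^*c_1$ would be such an operation.

Otherwise put $G'=G/H_G$, with the quotient map $f$. The map $f^*$ identifies the additive
operations for $G'$ with those for $G$. By Weierstrass preparation $f:\fm\to\fm$ is surjective,
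and therefore $H_{G'}=0$. By Lemma \ref{zeta} and \eqref{average}, $G'$ is $q$-typical.

By Lemma \ref{poly}b), $f^*$ identifies the operations with $\phi=\phi\circ\pi$ for $G'$ with
those for $G$. Let $\delta'$ be the operation $\delta$ for $G'$. It has the same part of degree
one as $c_1$. So Corollary \ref{torsionfree} gives $\Op(G',B)=B[[\delta',c_2,c_3,\ldots]]$. By
Lemma \ref{det}, the kernel of $\phi\mapsto\phi\circ\pi$ is generated by $\delta'$. Hence its image
is the free power series ring $B[[c_2\circ\pi,c_3\circ\pi,\ldots]]$. Lemma \ref{det} for $G$ now
gives the result.

(2) By Lemma \ref{poly}a), it suffices to show that $G$ is $q$-typical if there is a non-zero
additive operation. The hypotheses imply that $B$ is a domain and that its localization at $pB$
is a discrete valuation ring with uniformizer $p$. Its completion $\hat B$ satisfies
$\hat B\cap(B\ot\QQ)=B$. So it suffices to show that \eqref{average} is integral over $\hat B$.
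We now work over $\hat B$.

If $G$ has infinite height over the residue field, then all $v_k$ of the associated $p$-typical
law are divisible by $p$. By \eqref{haz} the logarithm is integral, and so are all $[\zeta]$.

Let the height be finite. The Weierstrass polynomial of $[p]_G(t)/t$ is Eisenstein, so the points
of order $p$ are all conjugate. Suppose that $H_G\ne0$. It is a $p$-group, since the integers prime
to $p$ act invertibly on $G$. So it contains the whole kernel of $[p]_G$. The division argument
above applies to $[p]_G$ in place of $f$. It shows that every additive operation is
$[p]_G^*\psi$ for another additive operation $\psi$. Iterating, we find that its values lie in
every power of the ideal $(p,t_1,\ldots,t_N)$, and hence vanish. This is a contradiction. So
$H_G=0$, and Lemma \ref{zeta} applies.
\end{proof}

\begin{Rk}
Obstructions of this kind were first studied in \cite[Appendix A]{Se2}. It is shown there that
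Chern classes from $K(n)^*$ to $K(m)^*$ do not exist when $n\nmid m$. Theorem \ref{other}(2)
determines all operations in that case.
\end{Rk}

\end{document}
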